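\documentclass[letterpaper,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\mathbf p}
\newcommand{\q}{\mathbf q}
\newcommand{\br}{\mathbf r}
\newcommand{\bk}{\mathbf k}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\bg}{\boldsymbol\gamma}
\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\EE}{\mathbb E}
\newcommand{\bone}{\mathbf 1}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Tr}{Tr}

\title[The optimal Duffin--Schaeffer error term]{The optimal error term in the Duffin--Schaeffer theorem for systems of linear forms}
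\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count the solutions in the Duffin--Schaeffer theorem for systems of $m\geq2$ linear forms in $n\geq 1$ variables. For every bounded multivariate approximating function, every inhomogeneous shift and every ordering of the denominators, the number of solutions is almost surely $\Psi+O(\Psi^{1/2}(\log\Psi)^{3/2}(\log\log\Psi)^{C})$, where $\Psi$ is its mean. This is best possible apart from the value of $C$. Earlier work gave the error $\Psi^{1/2+\eps}$, for $n=1$ and no shift. The main tool is a large sieve inequality for Ramanujan sums which loses no logarithm in any range.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Results}

Fix $m,n\geq1$, a shift $\bg\in\RR^m$ and a function $\psi:\ZZ^n\to\RR_{\geq0}$. For $\x\in\operatorname{Mat}_{n\times m}(\RR)$ and a nonzero row vector $\q\in\ZZ^n$, let $F_\q(\x)$ be the number of $\p\in\ZZ^m$ with
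\begin{equation}\label{eq:main}
|\q\x-\p-\bg|<\psi(\q),\qquad \gcd(p_i,\q)=1\quad(i=1,\dots,m).
\end{equation}
Here $|\cdot|$ is the maximum norm. Given an enumeration $\q_1,\q_2,\dots$ of $\ZZ^n\setminus\{0\}$, put
\[
N_k(\x)=\sum_{j\leq k}F_{\q_j}(\x),\qquad
\Psi_k=\sum_{j\leq k}\left(\frac{2\varphi(\gcd(\q_j))\psi(\q_j)}{\gcd(\q_j)}\right)^m,
\]
so that $\Psi_k$ is the mean of $N_k$. For $\bg=0$, Ram\'irez~\cite[Theorem~1]{R} proved that $N_k\to\infty$ almost everywhere if and only if $\Psi_k\to\infty$, as conjectured in~\cite[2009]{BBDV}. We strengthen this as follows.

\begin{theorem}\label{thm:upper}
Let $m\geq2$, $n\geq1$ and $\bg\in\RR^m$. Fix any enumeration, and suppose that $\Psi_k\to\infty$. If $\psi$ is bounded, then for almost every $\x$, as $k\to\infty$,
\begin{equation}\label{eq:sharp}
N_k(\x)=\Psi_k+O\left(\Psi_k^{1/2}(\log\Psi_k)^{3/2}(\log\log\Psi_k)^{C}\right),
\end{equation}
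where $C$ is an absolute constant. If $\psi$ is unbounded, then $N_k(\x)=\Psi_k+O(\Psi_k^{1-1/(8m)})$ for almost every $\x$.
\end{theorem}

In particular, these formulas hold for the number of solutions with $0<|\q|\leq Q$. The next theorem shows that only the constant $C$ in~\eqref{eq:sharp} can be improved.

\begin{theorem}\label{thm:lower}
Let $m,n\geq1$ and $\bg\in\RR^m$. There are a function $\psi:\ZZ^n\to\{0,1/4\}$ and an enumeration such that $\Psi_k\to\infty$ and, for almost every $\x$,
\[
\limsup_{k\to\infty}\frac{|N_k(\x)-\Psi_k|}{\Psi_k^{1/2}(\log\Psi_k)^{3/2}(\log\log\Psi_k)^{-10}}>0.
\]
If $n\geq2$, the enumeration can be chosen with $|\q_1|\leq|\q_2|\leq\cdots$.
\end{theorem}

Theorem~\ref{thm:upper} rests on a variance estimate.

\begin{theorem}\label{thm:var}
Let $m\geq2$, let $S\subset\ZZ^n\setminus\{0\}$ be finite, let $\Psi$ be the mean of $N=\sum_{\q\in S}F_\q$, and let $Z\geq\max(\Psi,16)$. Then $\Var N\ll\Psi Z^{1-1/(2m)}$. If $\psi$ is bounded, then
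\[
\Var N\ll\Psi(\log\log Z)^C.
\]
\end{theorem}

\subsection{Context}

For $n=1$ and $\bg=0$, the infinitude of solutions is due to Pollington and Vaughan~\cite[1990]{PV} when $m\geq2$, and to Koukoulopoulos and Maynard~\cite[2020]{KM} when $m=1$. The model for a counting version is Schmidt's theorem~\cite[1960]{Schmidt} on monotonic functions, whose error term is the square root of the main term times a power of its logarithm. For arbitrary $\psi\leq1/2$, still with $n=1$ and $\bg=0$, the main steps have been these.
\begin{itemize}
\item Aistleitner, Borda and Hauke~\cite[2023]{ABH} proved the asymptotic formula for $m=1$, saving any power of $\log\Psi$.
\item Koukoulopoulos, Maynard and Yang~\cite[2024]{KMY} reduced the error to $\Psi^{1/2+\eps}$.
\item O'Reilly~\cite[2026]{OR} extended their result to higher dimensions.
\end{itemize}
Theorems~\ref{thm:upper} and~\ref{thm:lower} identify, for $m\geq2$, the power of $\log\Psi$ that should replace $\Psi^\eps$.

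\subsection{Inhomogeneous theory}

For $\bg\neq0$, Hauke and Ram\'irez~\cite[2024]{HR} proved the full measure statement when $m\geq3$, and~\cite{Rboot} transfers such statements from $n=1$ to all $n$. For $m=1$ the statement is false for every nonzero rational shift, by Hauke-Treuer, Maynard and Pollington~\cite[2026]{HMP} and by He and Liao~\cite[2026]{HL}. Supporting their function on a coordinate axis shows that Theorem~\ref{thm:upper}, as stated, fails for $m=1$ and every $n$.

\subsection{Idea of the proof}

As in~\cite{R}, non-parallel vectors give independent variables, so the variance problem reduces to $n=1$. The covariance of $F_q$ and $F_r$ is then a polynomial in $m$ one-dimensional covariances. Its terms of degree at least two can be bounded in absolute value. Doing the same with the linear term would cost a factor $\Psi^\eps$, so there we must use cancellation.

The Fourier coefficients of the linear term are combinations of Ramanujan sums $c_q(\nu)$. When $\nu/q$ is not too large we use Lemma~\ref{lem:sieve}. Its proof bounds the quadratic form in question by a larger one, and then adds a second nonnegative form which cancels every off-diagonal term. This imitates the anticommutation relation in the boson--fermion correspondence~\cite{KR}, although the proof is elementary. When $\nu/q$ is large we use a random Euler product, in the spirit of the work of Aistleitner--Berkes--Seip~\cite{ABS} and Lewko--Radziwi\l\l~\cite{LR} on G\'al's theorem~\cite{Gal}.

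For Theorem~\ref{thm:lower} we build an analogue of Menshov's example~\cite{Men} out of exponentials and place it in the first harmonics of the $F_\q$.

\subsection{What is not proved}

For $m=1$, $\bg=0$ and $\psi\leq1/2$, we obtain only the error $O(\Psi_k^{1/2+\eps})$, for every $n$, as a consequence of~\cite{KMY}. See the end of Section~\ref{sec:upper}. We have not been able to decide whether~\eqref{eq:sharp} holds in that case. Also, Theorem~\ref{thm:lower} does not exclude a smaller error if one counts only over complete boxes $|\q|\leq Q$.

\subsection{Contents of the paper}

Sections~\ref{sec:notation} and~\ref{sec:ingredients} set up notation and state the results we quote. The arithmetic estimates are in Section~\ref{sec:lemmas}. Theorems~\ref{thm:upper} and~\ref{thm:var} are proved in Section~\ref{sec:upper}, and Theorem~\ref{thm:lower} in Section~\ref{sec:lower}.

\section{Notation, conventions, and initial reductions}\label{sec:notation}

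Means and variances refer to Haar probability measure on the relevant torus, and $\TT=\RR/\ZZ$. We write $e(x)=e^{2\pi ix}$ and $\theta(k)=\varphi(k)/k$. As usual, $\mu$ is the M\"obius function, $\omega(k)$ counts the prime divisors of $k$, and $c_q(\nu)=\sum_{d\mid\gcd(q,\nu)}d\mu(q/d)$. The $\ell^2$ norm of a sequence is $\|a\|$. Given $q,r\in\NN$, we put
\[
g=\gcd(q,r),\qquad u=q/g,\qquad v=r/g.
\]
The letter $C$ denotes absolute constants, and $J$ always exceeds a suitable absolute constant. Implicit constants may depend on $m$ and $\bg$, and on $\sup\psi$ where $\psi$ is assumed bounded. In almost everywhere statements they may also depend on $\x$, $\psi$ and the enumeration.

For primitive $\br\in\ZZ^n$ let $N_\br=\sum_{d\geq1,\,d\br\in S}F_{d\br}$. This is the counting function for $n=1$ and $d\mapsto\psi(d\br)$, evaluated at the uniformly distributed point $\br\x\in\TT^m$. If $\br'\neq\pm\br$, then $\x\mapsto(\br\x,\br'\x)$ is a surjective homomorphism of tori, so $N_\br$ and $N_{\br'}$ are independent. Hence
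\begin{equation}\label{eq:lines}
\Var N\leq2\sum_\br\Var N_\br.
\end{equation}
The bounds in Theorem~\ref{thm:var} are linear in $\Psi$, so it suffices to prove them for $n=1$ and $S\subset\NN$. We may assume that $Z$ is large and that $\psi>0$ on $S$. Then $F_q(\x)=\prod_if_{q,\gamma_i}(x_i)$, where
\[
f_{q,\gamma}(x)=\#\{p\in\ZZ:|qx-p-\gamma|<\psi(q),\ \gcd(p,q)=1\}.
\]
We write $f_q$ when $\gamma$ is fixed. Its mean is $\delta_q=2\theta(q)\psi(q)$.

Let $z=(z_p)$ be independent variables, indexed by primes and uniform on the unit circle. For a positive rational $\xi=\prod p^{j_p}$ write $z^\xi=\prod z_p^{j_p}$. This monomial has degree $\sum|j_p|$. We write $\widehat G(\xi)$ for the coefficient of $z^\xi$ in $G$, and $G_t(z)=G((p^{it}z_p)_p)$. If $A$ is a combination of at most $e^J$ monomials, then $\|A\|_\infty^2\leq e^J\|A\|_2^2$, and H\"older's inequality gives
\begin{equation}\label{eq:holder}
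\EE\bigl(|G||A|^2\bigr)\leq e^{J/s}\|G\|_s\|A\|_2^2\qquad(s\geq1).
\end{equation}

Finally, let $T\geq1$ and $\varpi(t)=T/(\pi(T^2+t^2))$. Suppose that the functions $w_q$ are Lipschitz, are supported in an interval of length $2$, and satisfy $|w_q|+|w_q'|/T\ll W$. Write $a_qw_q(y)=\int a_q(t)e^{ity}\,dt$. By Cauchy--Schwarz and Plancherel,
\begin{equation}\label{eq:sep}
\left(\int\|a(t)\|\,dt\right)^2\leq\int\|a(t)\|^2\frac{dt}{\varpi(t)}\ll TW^2\|a\|^2.
\end{equation}

\section{Essential ingredients}\label{sec:ingredients}

We quote three standard inequalities. The first follows from hypercontractivity of the Poisson semigroup on the circle, which passes to products.

\begin{proposition}[Weissler~\cite{W}]\label{prop:hyper}
If $G$ is a finite combination of monomials $z^\xi$ of degree at most $d$, then $\|G\|_s\leq s^{d/2}\|G\|_2$ for $s\geq2$.
\end{proposition}

\begin{proposition}[Hoeffding~\cite{Ho}]\label{prop:hoeff}
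Let $Y$ be a finite sum of independent real variables $Y_p$ of mean zero, and let $\sigma=\sum\|Y_p\|_\infty^2$. Then $\EE e^{sY}\leq e^{s^2\sigma/2}$ for real $s$. Consequently $\EE Y^{2R}\leq(CR\sigma)^R$ for $R\in\NN$.
\end{proposition}

The third is proved by cutting an initial segment into dyadic intervals, as in~\cite[Lemma~1.5]{Harman}.

\begin{proposition}[Rademacher--Menshov]\label{prop:RM}
If $X_0=0$ and $\EE|X_j-X_i|^2\leq\sigma(j-i)$ for $0\leq i<j\leq K$, then $\EE\max_{j\leq K}|X_j|^2\ll\sigma K\log^2(2K)$.
\end{proposition}

\section{Lemmas}\label{sec:lemmas}

The first lemma follows the method of~\cite{LR}.

\begin{lemma}\label{lem:gcd}
Let $S\subset\NN$ have at most $e^J$ elements, and let $x_q\geq0$. Then
\begin{align}
\sum_{q,r\in S}x_qx_r\frac{3^{\omega(uv)}}{\sqrt{uv}}&\ll_\eps e^{\eps J}\|x\|^2,\label{eq:gcd1}\\
\sum_{q,r\in S}x_qx_r\frac{9^{\omega(uv)}}{(uv)^{1-1/\log J}}&\ll(\log J)^C\|x\|^2.\label{eq:gcd2}
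\end{align}
The terms of~\eqref{eq:gcd1} with $uv>e^{3J}$ contribute $O(\|x\|^2)$.
\end{lemma}

\begin{proof}
The last claim holds because $3^{\omega(k)}k^{-1/2}\ll k^{-1/3}$. For $1/2<\alpha\leq1$ put $Y_p=9\sum_{j\neq0}z_p^jp^{-\alpha|j|}\ll p^{-\alpha}$, and let $G=\prod(1+Y_p)$ over the primes dividing some element of $S$. Then
\[
\sum_{q,r}x_qx_r9^{\omega(uv)}(uv)^{-\alpha}=\EE\Bigl(G\Bigl|\sum_qx_qz^q\Bigr|^2\Bigr).
\]
For large $s$ and $p>s$ we have $0\leq1+Y_p\leq e^{Y_p}$. So Proposition~\ref{prop:hoeff} gives
\[
\|G\|_s\leq\exp\Bigl(C\sum_{p\leq s}p^{-\alpha}+Cs\sum_{p>s}p^{-2\alpha}\Bigr).
\]
Now apply~\eqref{eq:holder}. The choice $\alpha=1-1/\log J$, $s=J$ gives~\eqref{eq:gcd2}. The choice $\alpha=1/2+\eps$, $s=1/\eps$, with $\eps$ small, bounds the terms of~\eqref{eq:gcd1} with $uv\leq e^{3J}$ by $O_\eps(e^{4\eps J}\|x\|^2)$.
\end{proof}

The next lemma adapts the overlap computation of~\cite{PV}. Put
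\[
H(k)=\max\{1/\theta(|h|):h\in\ZZ\setminus\{0\},\ |h+\gamma k|\leq2\}.
\]
If $\gamma=0$, then $H=2$. Otherwise each $h$ occurs for $O(1)$ values of $k$. Every fixed power of $1/\theta$ has bounded averages, so the same is true of $H$.

\begin{lemma}\label{lem:overlap}
For all $q,r\in\NN$,
\begin{equation}\label{eq:cov}
|\Cov(f_q,f_r)|\leq3^{\omega(uv)}\sqrt{\frac{\delta_q\delta_r}{uv}}.
\end{equation}
If $q>r$, then also
\begin{equation}\label{eq:overlap}
\EE(f_qf_r)\ll\delta_q\delta_r(uv)^2+\frac{\delta_q\theta(q)H(u-v)}{u\,\theta(u)^3\theta(v)}.
\end{equation}
\end{lemma}

\begin{proof}
Let $I_q$ be the interval with center $\gamma/q$ and radius $\Delta_q=\psi(q)/q$. Put $D=guv\max(\Delta_q,\Delta_r)$ and $W(h)=\Leb(I_q\cap(I_r+h/(guv)))$. The function $W$ is unimodal, has maximum $2\min(\Delta_q,\Delta_r)$, and vanishes unless $|h+\gamma(u-v)|<2D$.

We have $\EE(f_qf_r)=\sum_{h\in\ZZ}M(h)W(h)$, where $M(h)$ counts the pairs of reduced residues $a\bmod q$, $b\bmod r$ with $b/r-a/q\equiv h/(guv)\pmod1$. By the Chinese remainder theorem,
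\[
M(h)=\varphi(g)\prod_{p\mid uv}(1-\bone_{p\mid h})\prod_{p\mid g,\ p\nmid uv}\frac{p-2+\bone_{p\mid h}}{p-1}.
\]
This is a combination of functions $\bone_{d\mid h}$ whose coefficients have absolute sum $2^{\omega(uv)}\varphi(g)$. Its mean is $\varphi(q)\varphi(r)/(guv)$. Since $|\sum_{d\mid h}W(h)-d^{-1}\int W|\leq\max W$ and $\int W=4guv\Delta_q\Delta_r$, we get
\[
|\Cov(f_q,f_r)|\leq2^{\omega(uv)}\varphi(g)\max W.
\]
Now $\varphi(g)\max W\leq\min(\delta_q/\varphi(u),\delta_r/\varphi(v))$ and $\theta(uv)\geq2^{-\omega(uv)}$. Taking a geometric mean gives~\eqref{eq:cov}.

If $q>r$, then $M(0)=0$, while $M(h)\leq\varphi(g)\theta(g)/(\theta(uv)\theta(|h|))$ for $h\neq0$. If $D\leq1$, at most four values of $h$ contribute, and $\theta(g)\leq\theta(q)/\theta(u)$ gives the second term of~\eqref{eq:overlap}. If $D>1$, the sum of $1/\theta(|h|)$ over the contributing $h$ is $O(uD)$. In that case
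\[
\EE(f_qf_r)\ll\frac{\varphi(g)^2\Delta_q\Delta_ru^2v}{\theta(uv)}\ll\frac{\delta_q\delta_ru}{\theta(uv)^2}\ll\delta_q\delta_r(uv)^2.\qedhere
\]
\end{proof}

For the large sieve inequality we need a special weight.

\begin{lemma}\label{lem:weight}
There is a continuous function $\rho(c)\asymp e^{-|c|/4}$ on $\RR$ such that
$\Sigma(c)=\sum_{w\geq1}\rho(c+\log w)/w$ satisfies $\Sigma(c)+\Sigma(-c)=4\pi$ for all $c$.
\end{lemma}

\begin{proof}
Let $\kappa(c)=1/\cosh(c/4)$. Then $|\kappa'|\leq\kappa/4$, $|\kappa''|\leq\kappa/16$, and $\kappa(c-y)\leq e^{|y|/4}\kappa(c)$. Define
\[
\rho(c)=\sum_{w\geq1}\frac{\kappa'(c-\log w)}w.
\]
For $y\geq0$ we have $\sum_{w\leq e^y}1/w=y+\gamma_0+E(y)$, where $\gamma_0$ is Euler's constant and $|E(y)|\leq e^{-y}$. Partial summation gives
\[
\rho(c)=\kappa(c)+\gamma_0\kappa'(c)+\int_0^\infty\kappa''(c-y)E(y)\,dy.
\]
Hence $|\rho-\kappa|\leq\kappa/4+\kappa/12$, which gives the size of $\rho$. Since $\kappa'$ is odd,
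\[
\Sigma(c)+\Sigma(-c)=\lim_{X\to\infty}\sum_{w\leq X}\sum_{w'\geq1}\frac{\kappa'(c+\log(w/w'))-\kappa'(c+\log(w'/w))}{ww'}.
\]
The terms with $w'\leq X$ cancel by antisymmetry. The others form a Riemann sum in $s=\log(X/w)$ and $s'=\log(w'/X)$ for an exponentially decaying function. The limit is
\[
\int_0^\infty\!\!\int_0^\infty\bigl(\kappa'(c-s-s')-\kappa'(c+s+s')\bigr)\,ds'\,ds=\int_\RR\kappa=4\pi.\qedhere
\]
\end{proof}

\begin{lemma}[Large sieve for Ramanujan sums]\label{lem:sieve}
Uniformly in $i,j\geq0$ and in complex numbers $a_q$,
\[
\sum_{e^i\leq\nu<e^{i+1}}\Bigl|\sum_{e^j\leq q<e^{j+1}}a_q\frac{c_q(\nu)}{\sqrt{\nu q}}\Bigr|^2\ll\|a\|^2.
\]
\end{lemma}

\begin{proof}
In this proof $g,u,v,k,l,w$ run over all positive integers, with no coprimality conditions. For a function $\lambda$ on $\NN^2$ define
\[
\mathcal A(\lambda)=\sum_{g,u,v,w}\lambda(gu,vw)\overline{\lambda(gv,uw)},\qquad
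\mathcal B(\lambda)=\sum_{g,k,l,w}\mu(k)\mu(l)\lambda(gk,lw)\overline{\lambda(gl,kw)}.
\]
We claim that, whenever the sums converge absolutely,
\begin{equation}\label{eq:positive}
\mathcal A(\lambda)\geq\sum_\nu\Bigl|\sum_{dh=\nu}\lambda(d,h)\Bigr|^2,\qquad\mathcal B(\lambda)\geq0.
\end{equation}
Fix the product $\nu$ of the four variables. We then have Hermitian forms in the numbers $\lambda(d,\nu/d)$, $d\mid\nu$. Their matrices are tensor products, over $p^t\,\|\,\nu$, of matrices indexed by $0\leq s,s'\leq t$.

For $\mathcal A$, the local entry is
\[
1+\min(s,s',t-s,t-s')=\sum_{b\geq0}\bone_{b\leq s\leq t-b}\,\bone_{b\leq s'\leq t-b}.
\]
So the local matrix is the all-ones matrix plus a positive semidefinite one, and the same holds for the tensor product. For $\mathcal B$, the local matrix has diagonal $1,2,\dots,2,1$, has $-1$ next to the diagonal, and vanishes elsewhere. This is the matrix of $\sum_{s<t}|x_{s+1}-x_s|^2$. This proves~\eqref{eq:positive}.

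Let $a$ be any finitely supported sequence, let $\beta_c(x)=\pi^{-1/4}e^{-(x-c)^2/2}$, and put
\[
\lambda_c(d,h)=\sum_k\frac{\mu(k)a_{dk}}{\sqrt{hk}}\beta_c\Bigl(\log\frac hk\Bigr),\qquad
\lambda_c'(d,h)=\sum_u\frac{a_{du}}{\sqrt{hu}}\beta_c\Bigl(\log\frac hu\Bigr).
\]
Write $x=\log(v/k)$ and $y=\log(u/l)$. Expanding gives
\begin{align*}
\mathcal A(\lambda_c)&=\sum_{g,u,v,k,l}\frac{\mu(k)\mu(l)a_{guk}\overline{a_{gvl}}}{\sqrt{ukvl}}\sum_w\frac{\beta_c(\log w+x)\beta_c(\log w+y)}w,\\
\mathcal B(\lambda_c')&=\sum_{g,u,v,k,l}\frac{\mu(k)\mu(l)a_{guk}\overline{a_{gvl}}}{\sqrt{ukvl}}\sum_w\frac{\beta_c(\log w-x)\beta_c(\log w-y)}w.
\end{align*}
The outer sums are finite. Let $c_0=i-j$. Integrate the first line against $\rho(c-c_0)$ and the second against $\rho(c+c_0)$, and add. Since $\beta_c(x)\beta_c(y)=e^{-(x-y)^2/4}\beta_c(\frac{x+y}2)^2$, the two inner sums together become
\[
e^{-(x-y)^2/4}\int\beta_0(s)^2\Bigl(\Sigma\bigl(\tfrac{x+y}2-c_0+s\bigr)+\Sigma\bigl(-\tfrac{x+y}2+c_0-s\bigr)\Bigr)ds=4\pi e^{-(x-y)^2/4},
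\]
by Lemma~\ref{lem:weight}. This depends only on $uk$ and $vl$. Summing $\mu(k)$ with $uk$ fixed, and $\mu(l)$ with $vl$ fixed, leaves only $uk=vl=1$. Therefore
\[
\int\rho(c-c_0)\mathcal A(\lambda_c)\,dc+\int\rho(c+c_0)\mathcal B(\lambda_c')\,dc=4\pi\|a\|^2.
\]
By~\eqref{eq:positive} and the formula for $c_q(\nu)$, it follows that
\begin{equation}\label{eq:gauss}
\int_{c_0}^{c_0+1}\sum_\nu\Bigl|\sum_qa_q\frac{c_q(\nu)}{\sqrt{\nu q}}\beta_c\Bigl(\log\frac\nu q\Bigr)\Bigr|^2dc\ll\|a\|^2.
\end{equation}

It remains to remove the Gaussian. In the ranges of the lemma and of this integral, $X=\log\nu-j-c$ and $Y_q=\log q-j$ lie in $[-1,1]$, and
\[
1=\pi^{1/4}\beta_c\Bigl(\log\frac\nu q\Bigr)e^{X^2/2}\sum_{s\geq0}\frac{(-X)^s}{s!}Y_q^se^{Y_q^2/2}.
\]
Insert this identity, use Minkowski's inequality in $s$, and apply~\eqref{eq:gauss} to $a_qY_q^se^{Y_q^2/2}$.
\end{proof}

The high frequencies need a bound that decays. Put $P=e^{3J}$. Call a rational \emph{smooth} if it involves only primes $p\leq P$, and \emph{rough} if it involves none of them. Let
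\[
\Theta=\prod_{p\leq P}\Bigl(1-\frac1p\Bigr)\asymp\frac1J,\qquad U(z)=\prod_{p\leq P}\frac{1-\overline{z_p}\,p^{-1/2}}{1-z_p\,p^{-1/2}}.
\]

\begin{lemma}\label{lem:tail}
Let $l\geq C_0\log^3J$, where $C_0$ is a large absolute constant. Put $T=e^l$ and $R=\lfloor\sqrt{l/(8\log J)}\rfloor$. Let $q$ run over at most $e^J$ smooth integers, and let $w_q$ be Lipschitz functions supported in $[l-1,l+1]$ with $|w_q|+|w_q'|/T\ll T^{-1/2}$. Then for every $y\in\RR$, the function
\[
\Xi(z)=\sum_qa_qz^q\sum_\xi\widehat U(\xi)w_q(y+\log\xi)z^\xi
\]
satisfies $\|\Xi\|_2^2\ll2^{-R/2}e^{-|y-l|/J^2}\|a\|^2$.
\end{lemma}

\begin{proof}
We prove that $\|\Xi\|_2\ll e^{-|y-l|/J^2}\|a\|$ and that $\|\Xi\|_2\ll2^{-R/2}\|a\|$, and multiply the two bounds. With $a_q(t)$ as in~\eqref{eq:sep} and $A^{(t)}=\sum_qa_q(t)z^q$, we have
\begin{equation}\label{eq:Xi}
\Xi=\int e^{ity}U_tA^{(t)}\,dt.
\end{equation}

\emph{Decay in $y$.} Let $\sigma=\pm J^{-2}$ and
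\[
\widetilde U=\sum_\xi\widehat U(\xi)\xi^\sigma z^\xi=\prod_{p\leq P}\frac{1-\overline{z_p}\,p^{-1/2-\sigma}}{1-z_p\,p^{-1/2+\sigma}}.
\]
The logarithm of the modulus of the factor at $p$ has mean zero and is $O(J^{-2}p^{-1/2}\log p)$. The squares of these bounds sum to $O(J^{-2})$, so $\|\widetilde U\|_{2J}\ll1$ by Proposition~\ref{prop:hoeff}. Replacing $U$ by $\widetilde U$ and $w_q(s)$ by $w_q(s)e^{-\sigma(s-l)}$ multiplies $\Xi$ by $e^{-\sigma(y-l)}$. Apply~\eqref{eq:Xi}, \eqref{eq:holder} and~\eqref{eq:sep} to the modified function. This gives $\|\Xi\|_2\ll e^{\sigma(y-l)}\|a\|$ for both signs of $\sigma$.

\emph{Decay in $R$.} Put
\[
\Phi=\sum_{p\leq P}\sum_{j\leq R}\frac{z_p^j-z_p^{-j}}{jp^{j/2}},\qquad V=\sum_{0\leq s<R}\frac{\Phi^s}{s!}.
\]
Then $\Phi$ is purely imaginary and $U=e^\Phi+O(2^{-R/2})$, so
\begin{equation}\label{eq:taylor}
|U-V|^2\ll2^{-R}+|\Phi|^{2R}/R!^2.
\end{equation}
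Replace the coefficients of $\Phi$ by their absolute values, drop the condition $j\leq R$, and exponentiate. The result is $\prod_{p\leq P}|1-z_pp^{-1/2}|^{-2}$. Thus, for coprime smooth integers $h,k$,
\begin{equation}\label{eq:majorant}
\sum_{s\geq0}\frac{|\widehat{\Phi^s}(h/k)|}{s!}\leq\frac1{\Theta\sqrt{hk}}.
\end{equation}
We shall also use $\sum_{k\text{ smooth}}1/k=1/\Theta$ and, since $T\geq J^{8R^2}$,
\begin{equation}\label{eq:small}
4^RJ^{R^2+2}T^{-1/2}\leq2^{-R}.
\end{equation}

First put $V$ in place of $U$ in the definition of $\Xi$. The Fourier coefficients of the result are dominated by a constant times those of $G\sum|a_q|z^q$, where
\[
G=T^{-1/2}\sum_{|y+\log\xi-l|\leq1}|\widehat V(\xi)|z^\xi.
\]
For fixed $k$, the sum of $1/h$ over $\xi=h/k$ in this range is $O(1)$. So~\eqref{eq:majorant} gives $\|G\|_2^2\ll J^3/T$. The degree of $G$ is at most $R^2$. By Proposition~\ref{prop:hyper} and~\eqref{eq:small}, $\|G\|_{2J}\ll2^{-R}$. By~\eqref{eq:holder}, this part of $\Xi$ has norm $O(2^{-R}\|a\|)$.

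Next put $U-V$ in place of $U$ in~\eqref{eq:Xi}. By Cauchy--Schwarz and~\eqref{eq:taylor}, the squared modulus of the result is
\[
\ll\Bigl(2^{-R}+\frac{M}{R!^2}\Bigr)\int|A^{(t)}|^2\frac{dt}{\varpi(t)},\qquad\text{where }M=\int|\Phi_t|^{2R}\varpi(t)\,dt.
\]
By~\eqref{eq:holder} and~\eqref{eq:sep}, it remains to show that $\|M\|_J\ll2^{-R}R!^2$. Proposition~\ref{prop:hoeff} gives $\EE M\leq(CR\log J)^R\leq2^{-R}R!^2$, provided that $C_0$ is large. Also $|\widehat M(\xi)|=|\widehat{\Phi^{2R}}(\xi)|e^{-T|\log\xi|}$. So by~\eqref{eq:majorant},
\[
\|M-\EE M\|_2^2\ll(2R)!^2J^2\sum_{k\text{ smooth}}\frac1k\sum_{h>k}\frac1h\Bigl(\frac kh\Bigr)^{2T}\ll\frac{(2R)!^2J^3}T.
\]
The degree of $M$ is at most $2R^2$, and $(2R)!\leq4^RR!^2$. Proposition~\ref{prop:hyper} and~\eqref{eq:small} now give $\|M-\EE M\|_J\ll2^{-R}R!^2$.
\end{proof}

Lemmas~\ref{lem:sieve} and~\ref{lem:tail} combine to give an analogue of G\'al's theorem for reduced fractions.

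\begin{lemma}\label{lem:linear}
Suppose that $\psi$ is bounded and that $S\subset\NN$ has at most $e^J$ elements. Then for all real $a_q$,
\[
\Var\Bigl(\sum_{q\in S}a_qf_q\Bigr)\ll(\log J)^6\|a\|^2.
\]
\end{lemma}

\begin{proof}
If $q$ and $r$ have different rough parts, then $uv>e^{3J}$. Such pairs contribute $O(\|a\|^2)$ to the variance, by~\eqref{eq:cov} and Lemma~\ref{lem:gcd}. Treating each rough part separately, we may assume that $q=bq'$ for all $q\in S$, with $q'$ smooth and $b$ a fixed rough integer.

For $\nu\geq1$, the $\nu$th Fourier coefficient of $f_q$ is
\[
\frac{c_q(\nu)}{\sqrt{\nu q}}\,w_q\Bigl(\log\frac\nu q\Bigr),\qquad w_q(y)=e^{y/2}\int_{\gamma-\psi(q)}^{\gamma+\psi(q)}e(-se^y)\,ds.
\]
Evaluating the integral shows that $w_q(y)\ll e^{-|y|/2}$ and $w_q'(y)\ll e^{y/2}$. For $l\in\ZZ$ put $w_{q,l}(y)=w_q(y)\max(0,1-|y-l|)$ and
\[
X_l(\nu)=\sum_qa_q\frac{c_q(\nu)}{\sqrt{\nu q}}\,w_{q,l}\Bigl(\log\frac\nu q\Bigr).
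\]
The variance is $2\|\sum_lX_l\|^2$. The functions $w_{q,l}$ satisfy the hypotheses of~\eqref{eq:sep} with $T=\max(1,e^l)$ and $W=e^{-|l|/2}$.

Only the blocks $(i,j)$ of Lemma~\ref{lem:sieve} with $|i-j-l|\leq2$ occur in $X_l$. The restriction of the matrix $c_q(\nu)/\sqrt{\nu q}$ to these blocks is a sum of five block diagonal matrices, so it has bounded norm. The unimodular factors $\nu^{it}$ and $q^{-it}$ do not change this norm. Hence~\eqref{eq:sep} gives $\|X_l\|\ll\min(1,e^{l/2})\|a\|$, and
\[
\sum_{l<C_0\log^3J}\|X_l\|\ll(\log J)^3\|a\|.
\]

Now let $l\geq C_0\log^3J$. Write $\nu=b'\nu'$ with $b'$ rough and $\nu'$ smooth, so that $c_q(\nu)=c_b(b')c_{q'}(\nu')$. If $\nu'/q'=h/k$ in lowest terms, then $c_{q'}(\nu')=\varphi(q')\mu(k)/\varphi(k)$. The factor of $U$ at $p$ equals $-\overline{z_p}\,p^{-1/2}+(1-1/p)\sum_{j\geq0}z_p^jp^{-j/2}$. Therefore
\[
\frac{c_{q'}(\nu')}{\sqrt{\nu'q'}}=\frac{\theta(q')\mu(k)}{\theta(k)\sqrt{hk}}=\frac{\theta(q')}\Theta\,\widehat U(h/k).
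\]
It follows that $X_l(b'\nu')=\Theta^{-1}c_b(b')(bb')^{-1/2}\,\widehat\Xi(\nu')$, where $\Xi$ is as in Lemma~\ref{lem:tail}, with coefficients $\theta(q')a_q$ and $y=\log(b'/b)$. Thus
\[
\|X_l\|^2\ll J^22^{-R/2}\|a\|^2\sum_{b'}\frac{c_b(b')^2}{bb'}e^{-|\log(b'/b)-l|/J^2}\ll J^42^{-R/2}\|a\|^2.
\]
The last step uses Lemma~\ref{lem:sieve}, with the single modulus $b$, on each range $e^i\leq b'<e^{i+1}$. Each value of $R$ comes from $O(R\log J)$ values of $l$, and $R\gg\sqrt{C_0}\log J$. So these $\|X_l\|$ sum to $O(\|a\|)$ if $C_0$ is large.
\end{proof}

\section{Proofs of Theorems~\ref{thm:upper} and~\ref{thm:var}}\label{sec:upper}

\begin{proof}[Proof of Theorem~\ref{thm:var}]
By Section~\ref{sec:notation} we may take $S\subset\NN$, so that $\Psi=\sum_{q\in S}\delta_q^m$. Put $B=\max(1,\max_S\delta_q)$. Then $B\leq Z^{1/m}$, and $B\ll1$ if $\psi$ is bounded. For $j\geq1$ let
\[
S_j=\{q\in S:\delta_q\geq Z^{-j}\},\qquad J_j=(mj+1)\log Z,
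\]
so that $\#S_j\leq e^{J_j}$. With $\Gamma_i=\Cov(f_{q,\gamma_i},f_{r,\gamma_i})$, define $E(q,r)$ by
\[
\Cov(F_q,F_r)=\prod_{i=1}^m(\delta_q\delta_r+\Gamma_i)-(\delta_q\delta_r)^m=(\delta_q\delta_r)^{m-1}\sum_{i=1}^m\Gamma_i+E(q,r).
\]
Then
\begin{equation}\label{eq:split}
\Var N=\sum_{i=1}^m\Var\Bigl(\sum_{q\in S}\delta_q^{m-1}f_{q,\gamma_i}\Bigr)+\sum_{q,r\in S}E(q,r).
\end{equation}

\emph{The linear terms.} Fix $i$ and split $S$ into $S_1$ and the sets $S_j\setminus S_{j-1}$. Use~\eqref{eq:cov} and~\eqref{eq:gcd1} with $\eps=1/(8m^2)$. For $j\geq2$, the part over $S_j\setminus S_{j-1}$ has variance
\[
\ll e^{\eps J_j}\sum_{q\in S\setminus S_{j-1}}\delta_q^{2m-1}\leq e^{\eps J_j}Z^{1-j}\Psi\leq Z^{-j/4}\Psi.
\]
Likewise the part over $S_1$ has variance $\ll e^{\eps J_1}B^{m-1}\Psi\leq Z^{1-1/(2m)}\Psi$. If $\psi$ is bounded, Lemma~\ref{lem:linear} improves this to $O(\Psi(\log\log Z)^6)$, because $2m-2\geq m$. The triangle inequality in $L^2$ gives the required bounds for the first sum in~\eqref{eq:split}.

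\emph{The remaining terms.} We show that $\sum|E(q,r)|\ll B^{m-2}\Psi(\log\log Z)^C$, which suffices for both claims. Every term of $E(q,r)$ contains at least two factors $\Gamma_i$, and each other factor is $O(B\sqrt{\delta_q\delta_r})$. So~\eqref{eq:cov} gives
\begin{equation}\label{eq:E1}
E(q,r)\ll B^{m-2}(\delta_q\delta_r)^{m/2}\frac{9^{\omega(uv)}}{uv}.
\end{equation}
Directly from the definition, we also have
\begin{equation}\label{eq:E2}
E(q,r)\ll(\delta_q\delta_r)^m+\sum_i\bigl(\EE(f_{q,\gamma_i}f_{r,\gamma_i})\bigr)^m.
\end{equation}
The diagonal contributes $O(B^{m-2}\Psi)$ by~\eqref{eq:E1}. By symmetry, assume from now on that $q>r$.

For pairs with $\min(\delta_q,\delta_r)\leq(uv)^{-3}$ we use~\eqref{eq:E2} and~\eqref{eq:overlap}. Here $(\delta_q\delta_r)^m(uv)^{2m}\leq(\delta_q^m+\delta_r^m)(uv)^{-m}$. This sums to $O(\Psi)$, since $u$, $v$ and either of $q,r$ determine the pair. For each $i$, the second term of~\eqref{eq:overlap} contributes at most
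\[
\sum_q\delta_q^m\theta(q)^m\sum_{u\mid q}\frac1{u^m\theta(u)^{3m}}\sum_{v<u}\frac{H(u-v)^m}{\theta(v)^m}
\ll\sum_q\delta_q^m\theta(q)^m\sum_{u\mid q}\frac1{u\,\theta(u)^{3m}}\ll\Psi.
\]
Indeed, the sum over $v$ is $O(u)$ by Cauchy--Schwarz, and the last sum over $u$ is at most $\prod_{p\mid q}(1+1/p+O(p^{-2}))\ll1/\theta(q)$.

For any other pair, let $j$ be least such that $q,r\in S_j$. Then $uv\geq Z^{(j-1)/3}$. By~\eqref{eq:E1} and~\eqref{eq:gcd2}, these pairs contribute
\[
\ll B^{m-2}\Psi\sum_{j\geq1}(\log J_j)^C\exp\Bigl(-\frac{(j-1)\log Z}{3\log J_j}\Bigr)\ll B^{m-2}\Psi(\log\log Z)^C,
\]
since $(j-1)\log Z\gg J_j$ for $j\geq2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Suppose that $\psi$ is bounded. For integers $i\geq0$ let $k(i)$ be the largest $k\geq0$ with $\Psi_k\leq i$. Then $\Psi_{k(i)}=i+O(1)$. Put $X_i=N_{k(i)}-\Psi_{k(i)}$. By Theorem~\ref{thm:var} and Proposition~\ref{prop:RM}, for large $s$,
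\[
\EE\max_{i\leq2^s}X_i^2\ll2^ss^2(\log s)^C.
\]
So $\max_{i\leq2^s}|X_i|>2^{s/2}s^{3/2}(\log s)^{C/2+1}$ on a set of measure $O(1/(s\log^2s))$. By Borel--Cantelli, \eqref{eq:sharp} holds almost surely along the indices $k(i)$. It then holds for all large $k$, because $N_k$ and $\Psi_k$ are nondecreasing.

For general $\psi$, take the first and last $k$, if there are any, with $s^{8m}\leq\Psi_k<(s+1)^{8m}$. At each of them, Theorem~\ref{thm:var} shows that $|N_k-\Psi_k|>\Psi_k/s$ on a set of measure $O(s^{-2})$. Within this range $\Psi_k$ varies by a factor $1+O(1/s)$. Borel--Cantelli and monotonicity give $N_k=\Psi_k+O(\Psi_k^{1-1/(8m)})$ almost surely.
\end{proof}

\begin{remark*}
Let $m=1$, $\bg=0$ and $\psi\leq1/2$. For $n=1$, \cite[Theorem~2]{KMY} states that $\Var N\leq\Psi+O_\eps(\Psi^{1+\eps})$, for all values of $\Psi\geq0$. By~\eqref{eq:lines}, $\Var N\ll_\eps\Psi Z^\eps$ for every $n$. The argument above then gives $N_k=\Psi_k+O(\Psi_k^{1/2+\eps})$ almost surely.
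\end{remark*}

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

We need a sum of exponentials whose maximal partial sum is nearly as large, in $L^1$, as Proposition~\ref{prop:RM} allows. For the $L^2$ norm, sharp examples were given by Karagulyan~\cite{Kar}, and by Lewko~\cite{Lew} for the Walsh system. The construction below uses a matrix version of Dillon's bent functions~\cite{Dillon}, together with Valiant's idea of writing a formula as a determinant~\cite{Val}.

Throughout, $K$ is a large integer and $b$ is the least odd integer with $3^b\geq3K$. Put
\[
D=2b(2b+1)^2K,\qquad V_K=(3D^3)^D.
\]
Then $\log V_K\asymp K\log^4K$ and $V_{K+1}\geq3V_K$.

\begin{lemma}\label{lem:finite}
There are complex functions $g,h$ on $\FF_3^D$ of modulus at most $1$, and maps $I,I'$ from $\FF_3^D$ to a totally ordered set, such that
\[
\Bigl|\sum_{x,\xi:\ I'(\xi)<I(x)}g(x)h(\xi)e(x\cdot\xi/3)\Bigr|\gg K3^{3D/2}.
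\]
\end{lemma}

\begin{proof}
Let $\eta$ be the quadratic character of the field with $Q=3^b$ elements. Since $b$ is odd, $\eta(-1)=-1$. Let $\mathcal M$ be the ring of square matrices of size $2b+1$ over this field. The proportion $\tau$ of invertible matrices is at least $1-2/Q$. Write $\Tr:\mathcal M\to\FF_3$ for the matrix trace followed by the field trace.

For $\lambda\in\FF_3^b$ let $M_\lambda$ be the identity plus a weighted cyclic shift matrix. Its $2b+1$ weights are $1$ and the numbers $1\pm(\lambda_s-\bone_{s=1})$, for $s\leq b$. The map $\lambda\mapsto M_\lambda$ is affine and injective, and
\[
\det M_\lambda=1+\prod_s\bigl(1-(\lambda_s-\bone_{s=1})^2\bigr).
\]
This equals $-1$ at $\lambda=(1,0,\dots,0)$ and $1$ elsewhere.

For $x=(X,Y)$ and $\xi=(U,V)$ in $\mathcal M^2$, let $x\cdot\xi=\Tr(XU+YV)$. In dual bases this is the usual dot product over $\FF_3$. Define
\[
g_\lambda(x)=\eta(\det(-X))\,e\Bigl(\frac{\Tr(YX^{-1}M_\lambda)}3\Bigr),\qquad
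h_\lambda(\xi)=\eta(\det V)\,e\Bigl(\frac{\Tr(M_\lambda V^{-1}U)}3\Bigr),
\]
with value $0$ when $X$, respectively $V$, is singular. Then
\begin{equation}\label{eq:bent}
(\#\mathcal M)^{-3}\sum_{x,\xi}g_{\lambda'}(x)h_\lambda(\xi)e(x\cdot\xi/3)=\tau\,\eta(\det M_\lambda)\bone_{\lambda=\lambda'}.
\end{equation}
Indeed, the sum over $U$ forces $V=-X^{-1}M_\lambda$, and then the sum over $Y$ forces $M_{\lambda'}=M_\lambda$.

Since $M_\lambda$ is affine in $\lambda$, we have $g_\lambda=g_0\,e(\lambda\cdot I_0/3)$ and $h_\lambda=h_0\,e(-\lambda\cdot I_0'/3)$ for some maps $I_0,I_0':\mathcal M^2\to\FF_3^b$. Fourier inversion of~\eqref{eq:bent} in $(\lambda,\lambda')$ gives
\[
(\#\mathcal M)^{-3}\sum_{I_0(x)=a,\ I_0'(\xi)=a'}g_0(x)h_0(\xi)e(x\cdot\xi/3)=\frac\tau Q\bone_{a=a'}-\frac{2\tau}{Q^2}\,e\Bigl(\frac{a_1'-a_1}3\Bigr).
\]
Order $\FF_3^b$ lexicographically, with $0<1<2$. The right side sums to $\tau$ over all $(a,a')$, and to $\tau(1-2/Q)$ over $a=a'$. Its sum $\ell$ over $a'<a$ has imaginary part $\tau\sqrt3/9$.

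Let $g,h$ be the $K$-fold tensor powers of $g_0,h_0$ on $(\mathcal M^2)^K\cong\FF_3^D$. Define $I,I'$ coordinatewise, with values in $(\FF_3^b)^K$ ordered lexicographically. Split the sum in the lemma according to the first coordinate in which $I$ and $I'$ differ. It equals
\[
3^{3D/2}\,\ell\sum_{k=1}^K\bigl(\tau(1-2/Q)\bigr)^{k-1}\tau^{K-k}.
\]
Each summand is at least $(1-2/Q)^{2K}\gg1$.
\end{proof}

\begin{lemma}\label{lem:menshov}
There is a list $\bk_1,\bk_2,\dots$ of at most $V_K$ distinct vectors in $\NN^D$ such that
\[
\int_{\TT^D}\max_j\Bigl|\sum_{i\leq j}e(\bk_i\cdot y)\Bigr|\,dy\gg K\sqrt{V_K}.
\]
\end{lemma}

\begin{proof}
Let $R=D^3$ and $\phi_k=\int_0^1e(ks/3-Rs^2/2)\,ds$ for $1\leq k\leq3R$. Completing the Fresnel integral and integrating its tails by parts gives
\[
|\phi_k|=R^{-1/2}+O\bigl((1+\min(k,3R-k))^{-1}\bigr).
\]
So the sum $\sigma_a$ of $|\phi_k|$ over $k\equiv a\pmod3$ is $\sqrt R+O(\log R)$. With $\sigma=\min_a\sigma_a$ we have $\sigma^D\gg R^{D/2}$. Choose $|\alpha_k|\leq1$ so that $\sum_{k\equiv a}\alpha_k\phi_k=\sigma$ for each $a$. For $\bk\in\{1,\dots,3R\}^D$ put $c_\bk=h(\bk\bmod3)\prod_i\alpha_{k_i}$. List these $V_K$ vectors in nondecreasing order of $I'(\bk\bmod3)$.

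For $y\in[0,1)^D$ write $3y=x+s$, with $x\in\{0,1,2\}^D$ and $s\in[0,1)^D$. Then
\[
\int g(x)\,e\Bigl(-\frac R2\sum_is_i^2\Bigr)\sum_{I'(\bk\bmod3)<I(x)}c_\bk e(\bk\cdot y)\,dy
=\frac{\sigma^D}{3^D}\sum_{I'(\xi)<I(x)}g(x)h(\xi)e(x\cdot\xi/3).
\]
By Lemma~\ref{lem:finite}, this has modulus $\gg K\sqrt{V_K}$. The sum on the left runs over an initial segment of the list. So the maximal partial sum of $\sum c_\bk e(\bk\cdot y)$ has integral $\gg K\sqrt{V_K}$.

That integral is a seminorm in $c$. Write $c=c^{(1)}-c^{(2)}+ic^{(3)}-ic^{(4)}$ with all entries of the $c^{(j)}$ in $[0,1]$. Each $c^{(j)}$ is an average of vectors with entries in $\{0,1\}$. One of these vectors has at least a quarter of the seminorm of $c$, and its support is the required list.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
\emph{A model for one block.} Let $L_K=\lfloor K/\log^8K\rfloor$. In the list of Lemma~\ref{lem:menshov}, replace each $\bk_i$ by the run $(\bk_i,1),\dots,(\bk_i,L_K)$. Call the new list $\Lambda\subset\NN^{D+1}$. Let $\y_0,\dots,\y_{D+1}$ be independent and uniform on $\TT^m$, with first coordinates $y_0,\dots,y_{D+1}$. Let $\chi$ be the indicator function of $(-1/4,1/4)^m\subset\TT^m$. For $\bk\in\Lambda$ put
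\[
\zeta_\bk=\chi\Bigl(\y_0+\sum_{s=1}^{D+1}k_s\y_s-\bg\Bigr)-2^{-m}.
\]
Let $\zeta^*$ be the largest modulus of a partial sum of the $\zeta_\bk$. The vectors $(1,\bk)$ are pairwise non-parallel, so the $\zeta_\bk$ are orthogonal. Proposition~\ref{prop:RM} gives
\[
\EE(\zeta^*)^2\ll V_KL_KK^2\log^8K.
\]
Integrating partial sums against $e(-y_0)$ gives
\[
\int\zeta^*\,d\y_0\gg\Bigl|\sum_{k\leq L_K}e(ky_{D+1})\Bigr|\max_j\Bigl|\sum_{i\leq j}e\bigl(\bk_i\cdot(y_1,\dots,y_D)\bigr)\Bigr|.
\]
Let $\Omega$ be the event that $y_{D+1}$ is within $1/(8L_K)$ of $0$. On $\Omega$ the first factor is at least $L_K/2$. By Lemma~\ref{lem:menshov}, $\EE(\zeta^*\bone_\Omega)\geq2\lambda_K\Leb(\Omega)$ for some $\lambda_K\asymp KL_K\sqrt{V_K}$. Hence $\EE(\zeta^*\bone_{\zeta^*>\lambda_K})\geq\lambda_K\Leb(\Omega)$, and Cauchy--Schwarz gives
\begin{equation}\label{eq:prob}
\pi_K:=\Leb(\zeta^*>\lambda_K)\geq\frac{\lambda_K^2\Leb(\Omega)^2}{\EE(\zeta^*)^2}\gg\frac1{L_K\log^8K}\geq\frac1K.
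\end{equation}

\emph{Realizing the model.} Let $M=t!$ with $t$ large, and let $\mathbf e_1,\dots,\mathbf e_n$ be the standard basis of $\ZZ^n$. The $K$th block consists of the distinct vectors
\[
\q(\bk)=(1+M^{D+2})\mathbf e_1+\Bigl(\sum_{s=1}^{D+1}k_sM^s\Bigr)\mathbf e_n\qquad(\bk\in\Lambda),
\]
in the order of $\Lambda$. We set $\psi=1/4$ on them. Then $\q(\bk)\x=\y_0+\sum k_s\y_s$, where $\y_0=(1+M^{D+2})\mathbf e_1\x$ and $\y_s=M^s\mathbf e_n\x$.

As $t\to\infty$, the joint distribution of $(\x,\y_0,\dots,\y_{D+1})$ tends to Haar measure. Indeed, any fixed nontrivial character becomes a nontrivial character of $\x$ once $M$ is large. The set $\{\zeta^*>\lambda_K\}$ has null boundary. So for each measurable $A\subset\TT^{nm}$, by approximating $\bone_A$ with continuous functions, the set of $\x\in A$ with $\zeta^*>\lambda_K$ has measure tending to $\pi_K\Leb(A)$.

The first coordinate of $\q(\bk)$ is congruent to $1$ modulo $t!$ and is at most $t^{(D+3)t}$. So it has at most $(D+3)t$ prime factors, all greater than $t$. Their reciprocals sum to at most $\sum_{t<p\leq t\log t}1/p+(D+3)/\log t$, which tends to $0$. Thus $\theta(\gcd(\q(\bk)))\to1$, and $F_{\q(\bk)}-\EE F_{\q(\bk)}-\zeta_\bk\to0$ in $L^1$.

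Let $E_K$ be the set where some partial sum of $F_\q-\EE F_\q$ along the block exceeds $\lambda_K/2$ in modulus. We have shown that $\liminf_{t\to\infty}\Leb(E_K\cap A)\geq\pi_K\Leb(A)$ for every measurable $A$.

\emph{Assembling the blocks.} Choose $t=t_K$ inductively, so large that
\[
\Leb(E_K\cap A)\geq\tfrac12\pi_K\Leb(A)
\]
for every $A$ in the finite algebra generated by the earlier events. Require also that the vectors of the $K$th block are longer than all earlier ones. By~\eqref{eq:prob}, the set of points avoiding every $E_K$ with $K\geq K_1$ has measure at most $\prod_{K\geq K_1}(1-\pi_K/2)=0$. So almost every $\x$ lies in infinitely many $E_K$.

Put $\psi=0$ outside the blocks, and take an enumeration that lists the blocks in order. If $n\geq2$, all vectors of one block have the same norm, so the enumeration can have nondecreasing norm. If the $t_K$ are large, each block adds at least $4^{-m}$ to $\Psi_k$, so $\Psi_k\to\infty$.

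If $\x\in E_K$, then $|N_k(\x)-\Psi_k|>\lambda_K/4$ for some index $k$ in the $K$th block or just before it. At that index, $\Psi_k\leq Y:=2V_KL_K$. Since $\log Y\asymp K\log^4K$,
\[
\lambda_K\gg Y^{1/2}\frac{K^{3/2}}{\log^4K}\gg\frac{Y^{1/2}(\log Y)^{3/2}}{(\log\log Y)^{10}}.
\]
The last expression is increasing for large $Y$, and the theorem follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABS} C.~Aistleitner, I.~Berkes, and K.~Seip. GCD sums from Poisson integrals and systems of dilated functions. \emph{J. Eur. Math. Soc.}, 17:1517--1546, 2015.

\bibitem{ABH} C.~Aistleitner, B.~Borda, and M.~Hauke. On the metric theory of approximations by reduced fractions: a quantitative Koukoulopoulos--Maynard theorem. \emph{Compos. Math.}, 159:207--231, 2023.

\bibitem{BBDV} V.~Beresnevich, V.~Bernik, M.~Dodson, and S.~Velani. Classical metric Diophantine approximation revisited. In \emph{Analytic number theory}, pages 38--61. Cambridge Univ. Press, 2009.

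\bibitem{Dillon} J.~F. Dillon. \emph{Elementary Hadamard difference sets}. PhD thesis, University of Maryland, 1974.

\bibitem{Gal} I.~S. G\'al. A theorem concerning Diophantine approximations. \emph{Nieuw Arch. Wiskunde}, 23:13--38, 1949.

\bibitem{Harman} G.~Harman. \emph{Metric number theory}. Oxford University Press, 1998.

\bibitem{HR} M.~Hauke and F.~A. Ram\'irez. The Duffin--Schaeffer conjecture with a moving target. arXiv:2407.05344.

\bibitem{HMP} M.~Hauke-Treuer, J.~Maynard, and A.~Pollington. Counterexamples to the inhomogeneous Duffin--Schaeffer conjecture. arXiv:2609.30921.

\bibitem{HL} Y.~He and L.~Liao. Counterexamples to the inhomogeneous Duffin--Schaeffer conjecture for a residual set of shifts. arXiv:2609.30870.

\bibitem{Ho} W.~Hoeffding. Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.}, 58:13--30, 1963.

\bibitem{KR} V.~G. Kac and A.~K. Raina. \emph{Bombay lectures on highest weight representations of infinite dimensional Lie algebras}. World Scientific, 1987.

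\bibitem{Kar} G.~A. Karagulyan. On Weyl multipliers of the rearranged trigonometric system. arXiv:2004.01003.

\bibitem{KM} D.~Koukoulopoulos and J.~Maynard. On the Duffin--Schaeffer conjecture. \emph{Ann. of Math. (2)}, 192:251--307, 2020.

\bibitem{KMY} D.~Koukoulopoulos, J.~Maynard, and D.~Yang. An almost sharp quantitative version of the Duffin--Schaeffer conjecture. arXiv:2404.14628.

\bibitem{Lew} M.~Lewko. On Kolmogorov's rearrangement problem and Garsia's conjecture. arXiv:2609.18491.

\bibitem{LR} M.~Lewko and M.~Radziwi\l\l. Refinements of G\'al's theorem and applications. \emph{Adv. Math.}, 305:280--297, 2017.

\bibitem{Men} D.~Menchoff. Sur les s\'eries de fonctions orthogonales. \emph{Fund. Math.}, 4:82--105, 1923.

\bibitem{OR} C.~O'Reilly. Quantitative results on the $k$-dimensional Duffin--Schaeffer conjecture. arXiv:2602.20056.

\bibitem{PV} A.~D. Pollington and R.~C. Vaughan. The $k$-dimensional Duffin and Schaeffer conjecture. \emph{Mathematika}, 37:190--200, 1990.

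\bibitem{R} F.~A. Ram\'irez. The Duffin--Schaeffer conjecture for systems of linear forms. arXiv:2211.09996.

\bibitem{Rboot} F.~A. Ram\'irez. Metric bootstraps for limsup sets. arXiv:2405.03811.

\bibitem{Schmidt} W.~M. Schmidt. A metrical theorem in Diophantine approximation. \emph{Canad. J. Math.}, 12:619--631, 1960.

\bibitem{Val} L.~G. Valiant. Completeness classes in algebra. In \emph{Proc. 11th ACM Symposium on Theory of Computing}, pages 249--261, 1979.

\bibitem{W} F.~B. Weissler. Logarithmic Sobolev inequalities and hypercontractive estimates on the circle. \emph{J. Funct. Anal.}, 37:218--234, 1980.

\end{thebibliography}

\end{document}
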